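\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\A{\mathcal{A}}
\def\R{\mathbb{R}}

\title{\textbf{A Direct Count of the Regions of\\ Truncated Affine Arrangements}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Postnikov--Stanley
functional equation for the number of regions of the arrangement
\[
x_i-x_j=-a+1,-a+2,\dots,b-1,\qquad 1\le i<j\le n,
\]
for all $a,b\ge0$ with $a+b\ge1$. Each region is encoded by a word
subject to one inequality on adjacent letters, and deleting the first
letter leads to a differential equation of the form $g'=Cg$. In
particular, the regions of the Linial arrangement are equinumerous
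with alternating trees. The proof uses no theorem on hyperplane
arrangements and no cancellation of signs.
\end{abstract}

\section{Introduction}

The \emph{Linial arrangement} in $\R^n$ consists of the hyperplanes
\begin{equation}\label{eq:linial}
x_i-x_j=1,\qquad 1\le i<j\le n.
\end{equation}
For $n=1,2,3,\dots$ it has $1,2,7,36,246,\dots$ regions. Guided by
computations of Linial and Ravid, Stanley conjectured that these
numbers count the alternating trees on $n+1$ vertices (see~\cite{S}).

Postnikov and Stanley~\cite{PS} obtained this statement from a theorem
on the \emph{truncated affine arrangements}
\begin{equation}\label{eq:affine}
x_i-x_j=-a+1,-a+2,\dots,b-1,\qquad 1\le i<j\le n,
\end{equation}
a family that also contains the braid, Shi and Catalan arrangements.
Their theorem is a functional equation for the generating function of
the numbers of regions. From it they derived the characteristic
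polynomials and the location of their zeros.

The proof in~\cite{PS} passes from regions to forests without broken
circuits, solves a nonlinear differential equation for a series in two
variables, and locates a pole of the solution. The shortest proof known
to us is due to Athanasiadis~\cite{A1,A2}. He finds the characteristic
polynomial by the finite field method, using a count of placements, a
further bijection that shifts the parameters, and a lemma on roots of
unity. Zaslavsky's theorem~\cite{Z} then gives the number of regions,
and Lagrange inversion connects it with the functional equation.
Bernardi~\cite{B} gave a bijection between regions and trees. He proves
it directly for four classical arrangements, including
(\ref{eq:linial}), and obtains injectivity in general from a signed
enumeration. Goregaokar and Lin~\cite{GL} recently explained that
enumeration by Euler characteristics.

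In this paper the regions are counted directly, for all $a$ and $b$ at
once. A point is recorded by listing the integer parts of its
coordinates in the order of their fractional parts. We show that each
region has exactly one such list in a certain normal form, and we count
the normal forms by deleting the first entry. Neither the
characteristic polynomial nor Lagrange inversion is needed for this.
The idea of choosing a locally extreme representative in each region is
Bernardi's. What we add is a uniform direct proof of uniqueness, and a
count that produces the functional equation in a few lines.

The paper has the following plan. Section~\ref{sec:prelim} fixes
notation and recalls how to count with real labels.
Section~\ref{sec:linial} states the result on the Linial arrangement
and enumerates the trees that occur in it. Section~\ref{sec:affine}
contains the main theorem, whose proof occupies
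Subsections~\ref{sec:words} and~\ref{sec:count}. We end with its
consequences for the characteristic polynomial and a remark on other
arrangements.

\section{Arrangements and Generating Functions}
\label{sec:prelim}

A \emph{region} of a finite arrangement of hyperplanes in $\R^n$ is a
connected component of the complement of their union. Two points of
the complement lie in the same region if and only if they are on the
same side of every hyperplane. All our regions are invariant under
translation along $(1,\dots,1)$, so it makes no difference whether we
count them in $\R^n$ or, as in~\cite{PS}, in the subspace
$x_1+\cdots+x_n=0$.

We use the standard device of replacing the labels $1,\dots,n$ by real
numbers (see, e.g., \cite{EKP} for its use with permutations). Take a
family of words or trees labelled by distinct numbers in $[0,1]$, and
let $N(t_1,\dots,t_n)$ be the number of its members with label set
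$\{t_1,\dots,t_n\}$. The \emph{weight} of the family is
\[
\sum_{n\ge0}\frac{z^n}{n!}\int_{[0,1]^n}N(t_1,\dots,t_n)\,dt_1\cdots dt_n .
\]
When $N$ depends only on $n$, this is the exponential generating
function. The members may carry one more label~$t$ that is
\emph{prescribed}; it is neither counted in $n$ nor integrated over.
In our families $N$ is finite and depends only on the relative order of
$t,t_1,\dots,t_n$. Each weight is therefore a formal power series in
$z$ whose coefficients are polynomials in~$t$. A prime denotes
$\partial/\partial t$.

Weights obey the usual rules. Forming pairs multiplies weights, and
forming sets of nonempty objects exponentiates the weight. If objects
with a distinguished label prescribed to be $t$ have weight $w(t)$,
then letting this label range over an interval $I$ gives weight
$z\int_I w(t)\,dt$. Each rule follows by distributing the indices
$1,\dots,n$ among the parts and applying Fubini's theorem. Coinciding
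labels have measure zero and can be ignored.

\section{The Linial Arrangement}
\label{sec:linial}

A tree with distinct numerical labels is \emph{alternating} if each
vertex is a local minimum or a local maximum. A labelled plane binary
tree is a \emph{local binary search tree} if left children are smaller,
and right children larger, than their parents.

\begin{theorem}\label{th:linial}
The following are equinumerous: the regions of the Linial arrangement
in $\R^n$, the alternating trees on $0,1,\dots,n$, and the local binary
search trees on $1,\dots,n$.
\end{theorem}

This is Theorem~8.2 of~\cite{PS}. The enumeration of the trees is due
to Postnikov~\cite{P}, and we include a proof for completeness.

\begin{lemma}\label{lem:trees}
For either kind of tree, the exponential generating function $T$
satisfies $T^2=e^{z(1+T)}$.
\end{lemma}

\begin{proof}
Let $U(t)$ and $V(t)$ be the weights of the alternating trees with a
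prescribed vertex $t$ that is, respectively, larger or smaller than all
its neighbors. Deleting this vertex gives
\[
U(t)=\exp\Bigl(z\int_0^tV(s)\,ds\Bigr),\qquad
V(t)=\exp\Bigl(z\int_t^1U(s)\,ds\Bigr).
\]
For local binary search trees, let $U(t)$ and $V(t)$ instead be the
weights of the trees that are empty or whose root is, respectively,
smaller or larger than~$t$. Deleting the root gives
\[
U(t)=1+z\int_0^tU(s)V(s)\,ds,\qquad V(t)=1+z\int_t^1U(s)V(s)\,ds.
\]
In both cases $U'=zUV=-V'$, $U(0)=V(1)=1$ and $V(0)=T$. Hence $U+V$ is
constantly $1+T$, so $U(1)=T$ and $(\log(U/V))'=z(1+T)$. As $t$ goes
from $0$ to $1$, the ratio $U/V$ goes from $1/T$ to $T$, and the lemma
follows.
\end{proof}

A series with constant term $1$ that satisfies this equation satisfies
$T=e^{z(1+T)/2}$, which determines its coefficients recursively. Thus
Theorem~\ref{th:linial} follows from the case $a=0$, $b=2$ of
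Theorem~\ref{th:main} below.

\section{Truncated Affine Arrangements}
\label{sec:affine}

Fix integers $a,b\ge0$ with $a+b\ge1$, and denote the arrangement
(\ref{eq:affine}) in $\R^n$ by $\A_n$. Let $f_n$ be its number of
regions, with $f_0=1$, and put $f=\sum_{n\ge0}f_nz^n/n!$.

\subsection{The functional equation}

\begin{theorem}\label{th:main}
The series $f$ satisfies
\begin{equation}\label{eq:main}
f^{\,b-a}=\exp\Bigl(z\,\frac{f^a-f^b}{1-f}\Bigr).
\end{equation}
If $a=b$, then $f=1+zf^a$.
\end{theorem}

This is Theorem~9.1 of~\cite{PS}, with the trivial case $a+b=1$ added.
Our proof rests on the following encoding of the regions. For distinct
numbers $i,j$ set
\[
c(i,j)=\begin{cases}a&\text{if } i<j,\\ b&\text{if } i>j.\end{cases}
\]
The hyperplanes of $\A_n$ are then the $x_j-x_i=m$ with $i\ne j$,
$m\in\mathbb{Z}$ and $-c(j,i)<m<c(i,j)$.

A \emph{letter} is a pair $(i,h)$, consisting of a \emph{label} $i$ and
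an integer \emph{height} $h\ge0$. A \emph{word} is a sequence
$W=u_1\cdots u_n$ of letters $u_k=(i_k,h_k)$ with distinct labels. It
is \emph{tight} if
\begin{equation}\label{eq:tight}
h_{k+1}<h_k+c(i_k,i_{k+1}),\qquad 1\le k<n,
\end{equation}
and \emph{normal} if moreover $h_1=0$. The empty word is normal.

To a word $W$ with label set $\{1,\dots,n\}$ we attach the point $p(W)$
with coordinates $x_{i_k}=h_k+k/(n+1)$. This point satisfies
\begin{equation}\label{eq:alcove}
h_l-h_k<x_{i_l}-x_{i_k}<h_l-h_k+1,\qquad k<l.
\end{equation}
These inequalities fix a side of every hyperplane of $\A_n$, so they
determine a region $R(W)$.

\begin{proposition}\label{prop:bij}
The map $W\mapsto R(W)$ is a bijection from the normal words with label
set $\{1,\dots,n\}$ to the regions of $\A_n$.
\end{proposition}

\noindent\textbf{Example.} Take $a=0$, $b=2$, $n=3$, and write $i_h$
for $(i,h)$. Below each of the seven normal words we list the pairs
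$ij$ for which $x_i-x_j>1$ in its region.
\[
\begin{array}{c|c|c|c|c|c|c}
3_02_01_0&2_01_13_0&3_01_12_0&3_02_11_0&3_02_01_1&3_02_11_1&3_02_11_2\\
\hline
\text{none}&12&13&23&12,13&13,23&12,13,23
\end{array}
\]

\subsection{Words and regions}
\label{sec:words}

For letters $u=(i,h)$ and $v=(j,h')$ with $i\ne j$, write $u\prec v$ if
$h'-h\ge c(i,j)$. In particular, $u\prec v$ implies $h\le h'$, and a
word is tight exactly when $u_k\prec u_{k+1}$ holds for no~$k$.

On the letters of a word, $\prec$ is a strict partial order. It is
asymmetric because $c(i,j)+c(j,i)=a+b>0$. It is transitive because
$c(i,k)$ equals one of the nonnegative numbers $c(i,j)$, $c(j,k)$, and
so is at most their sum.

Call $u$ and $v$ \emph{linked} if they are incomparable. This means
precisely that $x_j-x_i=h'-h$ is a hyperplane of $\A_n$. By
(\ref{eq:alcove}), for linked letters $u,v$ of a word $W$,
\begin{equation}\label{eq:side}
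u\text{ precedes }v\text{ in }W
\quad\Longleftrightarrow\quad
x_j-x_i>h'-h\text{ on }R(W).
\end{equation}

The next lemma, and its use to recover the order of the letters, come
from the theory of normal forms for partially commutative words; see
Anisimov and Knuth~\cite{AK} and Diekert~\cite{D}.

\begin{lemma}\label{lem:key}
Let $u_1\cdots u_n$ be tight and let $j<k$. If $u_k$ is linked to none
of $u_j,\dots,u_{k-1}$, then $u_k\prec u_j$.
\end{lemma}

\begin{proof}
Each of these letters is comparable with $u_k$. If the conclusion
fails, take the largest $l<k$ with $u_l\prec u_k$; then $l\ge j$.
Either $l+1=k$ or $u_l\prec u_k\prec u_{l+1}$. In both cases
$u_l\prec u_{l+1}$, contrary to tightness.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bij}]
\emph{Existence.} A region $R$ is open and invariant under translation
along $(1,\dots,1)$, so it contains a point $x$ whose coordinates are
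positive and have distinct fractional parts. List the letters
$(i,\lfloor x_i\rfloor)$ by increasing fractional part of $x_i$. Then
$x$ satisfies (\ref{eq:alcove}) for the resulting word, whose region is
therefore $R$.

Among the words with region $R$ choose one with the least sum of
heights and, subject to this, with the fewest pairs $k<l$ such that
$u_k\prec u_l$. If $h_1>0$, then the word $u_2\cdots u_n\,(i_1,h_1-1)$
has the same inequalities (\ref{eq:alcove}) and a smaller sum. If
$u_k\prec u_{k+1}$, then exchanging these two letters removes one such
pair. The exchange alters (\ref{eq:alcove}) only by moving
$x_{i_{k+1}}-x_{i_k}$ across the integer $h_{k+1}-h_k$, and so it
preserves the region, the two letters not being linked. Hence the
chosen word is normal.

\emph{Uniqueness.} Let $W=u_1\cdots u_n$ and $W'=u'_1\cdots u'_n$ be
normal words with the same region, and let $y=p(W')$. We show by
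induction on $k$ that $y_{i_k}>h_k$. This is clear if $h_k=0$. If
$h_k>0$, then $k>1$ and $u_k\not\prec u_1$, since $h_1=0$. By
Lemma~\ref{lem:key}, $u_k$ is linked to some $u_l$ with $l<k$. As
$y\in R(W)$, we get from (\ref{eq:side}) and the induction hypothesis
\[
y_{i_k}>y_{i_l}+h_k-h_l>h_k.
\]
So each label is at least as high in $W'$ as in $W$. By symmetry, the
two words have the same letters.

Suppose they first differ in position $j$, so that $u'_j=u_k$ for some
$k>j$. The letters $u_j,\dots,u_{k-1}$ precede $u_k$ in $W$ and follow
it in $W'$. By (\ref{eq:side}) none of them is linked to $u_k$, and
Lemma~\ref{lem:key} gives $u'_j\prec u_j$. By symmetry also
$u_j\prec u'_j$, which is impossible. Thus $W=W'$.
\end{proof}

\subsection{Counting normal words}
\label{sec:count}

Now let the labels range over $[0,1]$. By Proposition~\ref{prop:bij}
the normal words have weight $f$. If $g(t)$ is the weight of those
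whose first label is prescribed to be $t$, then
\begin{equation}\label{eq:fg}
f=1+z\int_0^1g(s)\,ds.
\end{equation}

\begin{lemma}\label{lem:factor}
The tight words with prescribed first letter $(s,m)$ have weight
$g(s)f^m$.
\end{lemma}

\begin{proof}
For $m=0$ this is the definition of $g$. For $m>0$, cut the word just
before its first letter of height $0$, or at its end if there is none.
The first piece, with all heights lowered by $1$, is a tight word
beginning with $(s,m-1)$. The second piece is normal. Any two such
pieces can be joined again, because a drop in height always satisfies
(\ref{eq:tight}). The lemma follows by induction on $m$.
\end{proof}

Delete the first letter $(t,0)$ of a normal word. What remains is
either empty or an arbitrary tight word beginning with a letter
$(s,m)$, where $m<b$ if $s<t$ and $m<a$ if $s>t$. Put
$A=\sum_{0\le m<a}f^m$ and $B=\sum_{0\le m<b}f^m$. By
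Lemma~\ref{lem:factor},
\[
g(t)=1+zB\int_0^tg(s)\,ds+zA\int_t^1g(s)\,ds.
\]
Setting $t=0$ and $t=1$, using (\ref{eq:fg}), and differentiating, we
find
\[
g(0)=1+A(f-1)=f^a,\qquad g(1)=1+B(f-1)=f^b,\qquad g'=z(B-A)\,g.
\]
Therefore $g(t)=f^ae^{tz(B-A)}$ and $f^b=f^ae^{z(B-A)}$. This is
(\ref{eq:main}), since $B-A=(f^a-f^b)/(1-f)$. If $a=b$, then
$g(t)=f^a$, and (\ref{eq:fg}) becomes $f=1+zf^a$.

Theorem~\ref{th:main} is proved, and with it Theorem~\ref{th:linial}.
\qed

\subsection{The characteristic polynomial and its roots}

For $n\ge1$ let $\chi_n(q)$ be the characteristic polynomial of the
arrangement (\ref{eq:affine}) in the subspace $x_1+\cdots+x_n=0$.
Theorems 9.7, 9.8 and 9.11 of~\cite{PS} follow from
Theorem~\ref{th:main} along the lines indicated there, and we supply
the details. The map $x\mapsto-x$ exchanges $a$ and $b$, so we may
assume $a\le b$. Let $S$ be the operator $P(q)\mapsto P(q-1)$.

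\begin{corollary}\label{cor:char}
If $a<b$, then
\[
\chi_n(q)=(b-a)^{-n}\,(S^a+S^{a+1}+\cdots+S^{b-1})^n\,q^{n-1},
\]
and every root of $\chi_n$ has real part $(a+b-1)n/2$. If $a=b$, then
$\chi_n(q)=\prod_{k=1}^{n-1}(q-an+k)$.
\end{corollary}

\begin{proof}
We quote two general facts, neither of which was used above. The first
is Stanley's identity \cite[Theorem~1.2]{S}
\[
1+\sum_{n\ge1}q\chi_n(q)\frac{z^n}{n!}=f(-z)^{-q},
\]
valid for the arrangements $x_i-x_j\in M$, $i<j$, with any fixed finite
set $M$. The second is Lagrange inversion \cite[\S5.4]{EC2}: if
$w=z\phi(w)$ with $\phi(0)\ne0$, then
$n[z^n]H(w)=[w^{n-1}]\,\phi(w)^n\,dH/dw$ for every power series $H$.

Let $r=b-a>0$ and $w=\log f$. Equation (\ref{eq:main}) reads
$w=zr^{-1}\sum_{m=a}^{b-1}e^{mw}$, whence
\[
n!\,[z^n]f^{\lambda}=\lambda\,r^{-n}
\sum_{a\le m_1,\dots,m_n<b}(\lambda+m_1+\cdots+m_n)^{n-1}.
\]
If $a=b$, then $w=f-1$ satisfies $w=z(1+w)^a$, whence
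$n!\,[z^n]f^\lambda=\lambda\prod_{k=1}^{n-1}(\lambda+an-k)$. Putting
$\lambda=-q$ gives both formulae for $\chi_n$.

For the roots we repeat the argument of~\cite{PS}, where it is traced
to Auric, P\'olya and Obreschkoff. Write
$S^a+\cdots+S^{b-1}=S^a\prod_\zeta(S-\zeta)$, where $\zeta$ runs over
the $r$th roots of unity other than $1$. Let $P$ be a nonconstant
polynomial whose roots $\alpha$ all have real part $\rho$. Then
$(S-\zeta)P$ has the same degree as $P$, and each of its roots $\beta$
satisfies $\prod_\alpha|\beta-\alpha|=\prod_\alpha|\beta-1-\alpha|$.
Every difference $|\beta-\alpha|-|\beta-1-\alpha|$ has the sign of
$\operatorname{Re}\beta-\rho-\frac12$, so
$\operatorname{Re}\beta=\rho+\frac12$. Starting from $q^{n-1}$, we
arrive at the real part $an+(r-1)n/2=(a+b-1)n/2$.
\end{proof}

For the Linial arrangement, the choice $\lambda=1$ above shows that the
common value in Theorem~\ref{th:linial} is
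$2^{-n}\sum_{k=0}^n\binom nk(k+1)^{n-1}$.

\subsection{Other deformations}

Take any finite arrangement of hyperplanes $x_j-x_i=m$ with
$m\in\mathbb{Z}$. For $i\ne j$, write $(i,h)\prec(j,h')$ if $(h,i)$ is
lexicographically smaller than $(h',j)$ and $x_j-x_i=h'-h$ is not in
the arrangement. Transitivity of this relation on letters with
distinct labels is the condition that defines Bernardi's
\emph{transitive} arrangements~\cite{B}. Subsection~\ref{sec:words}
used only three facts: $\prec$ is a strict partial order, $u\prec v$
implies that $u$ is no higher than $v$, and incomparable letters
correspond to hyperplanes. The same proof therefore shows that the
regions of any transitive arrangement are in bijection with the words
that have $h_1=0$ and no adjacent pair $u_k\prec u_{k+1}$.

\end{document}
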